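\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }%
{\hfill $\Box$ \end{trivlist}}
\newenvironment{dfn}{\begin{trivlist}\item[]{\bf Definition}\em }%
{\end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark} }%
{\end{trivlist}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{On the curvature energy of a hyperk\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact irreducible hyperk\"ahler manifold of real dimension $4n\geq 8$. We show that a bound on the scale-invariant integral $\int_X|\Rm|^{2n}$ prevents both collapsing and bubbling. The manifolds satisfying such a bound therefore form a $C^{\infty}$-compact set up to scaling, and belong to finitely many deformation classes. No hypothesis is made on the volume, the diameter, or the second Betti number. We also obtain finiteness when the curvature is merely non-degenerate on a definite fraction of the volume.
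\end{abstract}

\section{Introduction}

It is expected that each dimension contains only finitely many deformation classes of compact irreducible hyperk\"ahler manifolds. With this problem in view, Sawon~\cite{sawon} computed the degree of the discriminant locus of a Lagrangian fibration in terms of the characteristic number $\sqrt{\hat{A}}[X]$. The approach through fibrations has since succeeded for $b_2\geq 5$. Engel, Filipazzi, Greer, Mauri, and Svaldi~\cite{efgms} proved finiteness for manifolds which admit a Lagrangian fibration, and Engel and Mauri~\cite{em} proved the SYZ conjecture, which supplies the fibration. A classification for $b_2\geq 5$ has been outlined by Engel and Marquand~\cite{report}.

All of these arguments begin with an isotropic class in $\mathrm{H}^2(X,\mathbb{Z})$. When $b_2=3$ there is no such class, and the metric is rigid up to scaling. In this article we work directly with the metric, by a method which is insensitive to $b_2$. For $X$ of real dimension $4n$, define the {\em curvature energy}
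$$\E(X):=\int_X|\Rm|^{2n}.$$
It is unchanged when the metric is rescaled. We prove that for $n\geq 2$
$$\diam X\leq\exp\exp\big(C\,\E(X)\big)\,(\vol X)^{\frac{1}{4n}},$$
where $C$ depends only on $n$ (Theorem~\ref{diameter}). We deduce that $\E$ is a proper function on the space of {\em all} compact irreducible hyperk\"ahler $4n$-manifolds of volume one (Theorem~\ref{compact}). In particular, only finitely many deformation classes occur below any given energy.

The closest earlier results are the compactness theorems of Anderson~\cite{anderson} and of Bando, Kasue, and Nakajima~\cite{bkn}, and the finiteness theorem of Anderson and Cheeger~\cite{ac}. They use the same energy, but also assume an upper bound on the diameter and a lower bound on the volume, and their limits are orbifolds. In four real dimensions neither feature can be avoided: all K3 metrics have the same energy, and they both collapse and bubble. Our theorem says that K3 surfaces are the only irreducible hyperk\"ahler manifolds to behave in this way. As far as we know, the compactness is new even within the known deformation classes.

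The proof rests on the same characteristic number as Sawon's formula. By the work of Hitchin and Sawon~\cite{hs}, $\sqrt{\hat{A}}[X]$ is a multiple of $\int_X\Det\theta$, where $\theta$ is a non-negative tensor, quadratic in the curvature, and $\Det$ is the quaternionic determinant. We observe that the heat flow preserves both the positivity of $\theta$ and this integral. If $X$ has volume one and large diameter, then at every intermediate scale it carries an almost parallel vector field, on which $\theta$ almost vanishes. The determinant must then concentrate on a small set, which plays the part of the discriminant locus. This happens at many separate scales, and a maximal inequality shows that each of them costs a definite amount of energy.

Using only one scale, we get a second diameter estimate which requires no bound on the energy (Theorem~\ref{degenerate}). Together with a recent finiteness theorem for non-collapsed K\"ahler manifolds~\cite{noncollapsed}, it gives a further criterion for finiteness (Theorem~\ref{criteria}).

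We do not prove the finiteness conjecture itself. Our criteria are equivalent to it, but we have not been able to verify them for manifolds without an isotropic class.

\section{The determinant of the curvature}

Throughout, $(X,g,I,J,K)$ is a compact hyperk\"ahler manifold of real dimension $N=4n$, with $n\geq 2$. It is {\em irreducible}, meaning that it is simply connected and that $\sigma=\omega_J+i\omega_K$ spans the holomorphic two-forms of $(X,I)$. We scale $g$ so that
$$\vol X=1$$
and write $D$ for the diameter. The letter $C$ denotes positive constants depending only on $n$. We write $\Delta=-\nabla^*\nabla$ and $P_t=e^{t\Delta}$, both on functions and on tensors. Repeated indices are summed over an orthonormal frame.

A real symmetric two-tensor $h$ is {\em hyperhermitian} if it is invariant under $I$, $J$, and $K$. At each point the tangent space is then an orthogonal sum of $n$ quaternionic lines, on which $h$ has eigenvalues $\lambda_1,\ldots,\lambda_n$. Thus $\tr h=4\sum\lambda_j$, and we set
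$$\Det h:=\lambda_1\cdots\lambda_n.$$
This is the Moore determinant. As in the work of Alesker and Verbitsky~\cite{av}, it is computed by the $(0,2)$-form
$$\alpha_h(x,y):=h(Jx,y)-ih(Kx,y)$$
on $(X,I)$. Indeed $\alpha_h=\sum\lambda_j\bar{\sigma}_j$, where $\bar{\sigma}_j$ is the component of $\bar{\sigma}$ along the $j$th line, and $\bar{\sigma}_j^2=0$. Hence
\begin{equation}
\label{wedge}
\alpha_h\wedge\bar{\sigma}^{n-1}=\frac{\tr h}{4n}\,\bar{\sigma}^n
\qquad\mbox{and}\qquad
\alpha_h^n=(\Det h)\,\bar{\sigma}^n.
\end{equation}
Suppose that $h\geq 0$ and that $v$ is a vector with $|v|\leq 1$. Every eigenvalue is at most $\tr h$, and the smallest one satisfies $\lambda|v|^2\leq h(v,v)$. Therefore
\begin{equation}
\label{pointwise}
\Det h\leq(\tr h)^{n-1}h(v,v)+(\tr h)^n(1-|v|^2).
\end{equation}

\begin{dfn}
We set
$$\theta_{ij}:=R_{iklm}R_{jklm},\qquad s:=\tr\theta=|\Rm|^2,\qquad\kappa:=\frac{1}{4n}\int_Xs,$$
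and for $t\geq 0$ we write $\theta_t:=P_t\theta$ and $s_t:=\tr\theta_t=P_ts$.
\end{dfn}

The tensor $\theta$ is non-negative by construction. To describe it further we recall the form of a hyperk\"ahler curvature tensor (see~\cite{hs}). The complexified tangent bundle is $E\otimes H$, where $E$ is the holomorphic tangent bundle with its symplectic form, and $H$ is a trivial rank two bundle with symplectic form $\epsilon$. In the corresponding index notation
\begin{equation}
\label{spinor}
R_{aA\,bB\,cC\,dD}=\Phi_{abcd}\,\epsilon_{AB}\,\epsilon_{CD}
\end{equation}
with $\Phi$ totally symmetric. If one index is regarded as a $(0,1)$-form index, then $\Phi$ becomes an element of $\Omega^{0,1}(\mathrm{Sym}^3E^*)$, and it is $\bar{\partial}$-closed by the Bianchi identity.

Contracting two copies of~(\ref{spinor}) shows that $\theta_{aA\,bB}$ is a constant multiple of $\Phi_{acde}\Phi_b{}^{cde}\epsilon_{AB}$. So $\theta$ is hyperhermitian, and $\alpha_{\theta}$ is a constant multiple of the contraction of $\Phi\wedge\Phi$ with three copies of $\sigma^{-1}$. This is the Rozansky--Witten form of the trivalent graph with two vertices. In particular
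$$\bar{\partial}\alpha_{\theta}=0.$$

\begin{lem}
\label{mass}
For every $t\geq 0$ the tensor $\theta_t$ is hyperhermitian and non-negative, and
$$\int_X\Det\theta_t=\kappa^n.$$
\end{lem}

\begin{prf}
The non-negative hyperhermitian tensors form a closed convex cone which is invariant under parallel transport. The maximum principle shows that $P_t$ preserves this cone.

Since $\mathrm{H}^2(X,\mathcal{O}_X)$ is spanned by $\bar{\sigma}$, the form $\alpha_{\theta}$ is $\bar{\partial}$-cohomologous to a multiple of $\bar{\sigma}$. Integrating against $\sigma^n\bar{\sigma}^{n-1}$ and using~(\ref{wedge}), we find that the multiple is $\kappa$.

The map $h\mapsto\alpha_h$ is parallel, so $\alpha_{\theta_t}=P_t\alpha_{\theta}$. On a K\"ahler manifold the Weitzenb\"ock formula for $(0,q)$-forms involves only the Ricci curvature. Thus on $X$ we have $\nabla^*\nabla=2(\bar{\partial}\bar{\partial}^*+\bar{\partial}^*\bar{\partial})$ on these forms. It follows that $\alpha_{\theta_t}$ is $\bar{\partial}$-closed and cohomologous to $\kappa\bar{\sigma}$. By Stokes' theorem
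$$\int_X\sigma^n\wedge\alpha_{\theta_t}^n=\kappa^n\int_X\sigma^n\wedge\bar{\sigma}^n.$$
As $\sigma^n\wedge\bar{\sigma}^n$ is a constant multiple of the volume form, the second equation in~(\ref{wedge}) gives the result.
\end{prf}

\begin{lem}
\label{kappa}
We have $C^{-1}\leq\kappa\leq C$.
\end{lem}

\begin{prf}
The formula of Hitchin and Sawon~\cite{hs} states that
$$\left(\int_X|\Rm|^2\right)^n=\gamma_n\sqrt{\hat{A}}[X]\,(\vol X)^{n-1},$$
where $\gamma_n>0$ depends only on $n$. Since $X$ is not flat, $\sqrt{\hat{A}}[X]$ is positive. It is a fixed rational combination of Chern numbers, so it is bounded below by the reciprocal of a common denominator. For the upper bound, Jiang~\cite{jiang} proved that $\sqrt{\hat{A}}[X]<1$ when $n\geq 2$.
\end{prf}

By H\"older's inequality we also have $\E(X)=\int_Xs^n\geq C^{-1}$.

\section{Almost parallel vector fields}

We need three standard consequences of $\mathrm{Ric}\geq 0$. For $0<r\leq D$ the Bishop--Gromov theorem gives
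\begin{equation}
\label{volume}
(r/D)^N\leq\vol B(x,r)\leq Cr/D.
\end{equation}
For the upper bound we may assume $r\leq D/4$. Choose $y$ at distance $l\geq D/2$ from $x$. Then $B(x,r)$ lies in the annulus about $y$ with radii $l\pm r$, whose volume is at most $1-\left(\frac{l-r}{l+r}\right)^N$.

Next, the Li--Yau estimate~\cite{ly} bounds the heat kernel at time $r^2$ by $C/\vol B(x,r)$. With~(\ref{volume}) and Lemma~\ref{kappa} this gives
\begin{equation}
\label{sup}
\sup_Xs_{r^2}\leq C(D/r)^N.
\end{equation}
Finally, the distance $d$ from any point satisfies $\Delta d^2\leq 2N$ in the sense of distributions. The heat kernel therefore has second moment at most $2Nt$, and
\begin{equation}
\label{lipschitz}
|P_tu-u|\leq(2Nt)^{\frac{1}{2}}
\end{equation}
for every $1$-Lipschitz function $u$.

\begin{lem}
\label{field}
For each $0<r\leq D$ there is a smooth vector field $v$ on $X$ with $|v|\leq 1$ and
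$$\int_X(1-|v|^2)+r^2\int_X|\nabla v|^2\leq C(r/D)^{\frac{1}{2}}.$$
\end{lem}

\begin{prf}
Put $\varepsilon=(r/D)^{1/2}$. Let $d$ be the distance from a point $x$, and let $u=(r^2+d^2)^{1/2}$. This function is $1$-Lipschitz and satisfies $\Delta u\leq N/u$ as a distribution. We have $r/u\leq 1$ everywhere, and $r/u\leq\varepsilon$ outside $B(x,\varepsilon D)$. So~(\ref{volume}) gives
$$\int_X\frac{r}{u}\leq C\varepsilon,\qquad\mbox{and hence}\qquad\int_X(1-|\nabla u|^2)=\int_X\frac{r^2}{u^2}\leq C\varepsilon.$$
Moreover $\Delta u$ is a signed measure of total mass zero. Its total variation is twice the mass of its positive part, and so is at most $C\varepsilon/r$.

Now let $f=P_{r^2}u$ and $v=\nabla f$. Bochner's formula and the maximum principle give $|v|\leq 1$. Integrating by parts and using~(\ref{lipschitz}), we find
$$Q:=\int_X|\nabla u|^2-\int_X|v|^2=\int_X\big\langle\nabla u,\nabla(u-P_{2r^2}u)\big\rangle\leq Cr\cdot\frac{\varepsilon}{r}=C\varepsilon.$$
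This proves $\int_X(1-|v|^2)\leq C\varepsilon$.

For the other term, let $a_k$ be the coefficients of $u$ in an orthonormal basis of eigenfunctions of $-\Delta$, with eigenvalues $\mu_k$. By Bochner's formula and the inequality $ze^{-z}\leq 1-e^{-z}$,
$$\int_X|\nabla v|^2=\int_X(\Delta f)^2=\sum\mu_k^2e^{-2r^2\mu_k}a_k^2\leq\frac{1}{2r^2}\sum\mu_k\big(1-e^{-2r^2\mu_k}\big)a_k^2=\frac{Q}{2r^2}.$$
\end{prf}

The curvature annihilates a parallel vector field. The next lemma is a quantitative form of this fact which needs neither a Sobolev inequality nor a pointwise curvature bound.

\begin{lem}
\label{annihilate}
Every smooth vector field $v$ with $|v|\leq 1$ satisfies
$$\int_X\frac{\theta(v,v)}{1+s}\leq C\left(\|\nabla v\|_{L^2}+\|\nabla v\|_{L^2}^2\right).$$
\end{lem}

\begin{prf}
On a Ricci-flat manifold $\Delta\Rm$ is quadratic in $\Rm$, so
$$\Delta s\geq 2|\nabla\Rm|^2-Cs^{\frac{3}{2}}.$$
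Since $|\nabla s|^2\leq 4s|\nabla\Rm|^2$, we obtain
$$\Delta(1+s)^{\frac{1}{2}}=\frac{\Delta s}{2(1+s)^{1/2}}-\frac{|\nabla s|^2}{4(1+s)^{3/2}}\geq\frac{|\nabla\Rm|^2}{(1+s)^{3/2}}-Cs.$$
Integrating and applying Lemma~\ref{kappa} gives
$$\int_X\frac{|\nabla\Rm|^2}{(1+s)^{3/2}}\leq C.$$
The tensor $S=\Rm/(1+s)$ satisfies $|S|\leq 1$ and $|\nabla S|\leq 3|\nabla\Rm|/(1+s)$. Hence $\|\nabla S\|_{L^2}\leq C$.

By the Ricci identity, with a sign depending on conventions,
$$\frac{\theta(v,v)}{1+s}=S_{ijkl}v_l\,R_{ijkm}v_m=\pm 2S_{ijkl}v_l\,\nabla_i\nabla_jv_k.$$
One integration by parts bounds the integral of the right hand side by
$$C\int_X\big(|\nabla S|\,|\nabla v|+|\nabla v|^2\big),$$
and the lemma follows from the Cauchy--Schwarz inequality.
\end{prf}

Taking $r=1$ already gives an estimate which holds on every $X$.

\begin{thm}
\label{degenerate}
Let $X$ be a compact irreducible hyperk\"ahler manifold of real dimension $4n\geq 8$, volume one, and diameter $D$. Then
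$$\int_X\frac{\Det\theta}{(1+|\Rm|^2)^n}\leq CD^{-\frac{1}{4}}.$$
In particular, if $\Det\theta\geq\delta$ on a set of volume at least $\delta>0$, then $D\leq C\delta^{-4n-8}$.
\end{thm}

\begin{prf}
If $D<1$, the inequality follows from Lemmas~\ref{mass} and~\ref{kappa}. Otherwise let $v$ be the field given by Lemma~\ref{field} for $r=1$. By~(\ref{pointwise})
$$\frac{\Det\theta}{(1+s)^n}\leq\frac{\theta(v,v)}{1+s}+(1-|v|^2),$$
and Lemmas~\ref{field} and~\ref{annihilate} bound the integral of the right hand side by $CD^{-1/4}$.

For the second statement, Lemma~\ref{kappa} shows that $s\leq C/\delta$ outside a set of volume $\delta/2$. The integral is therefore at least $C^{-1}\delta^{n+2}$.
\end{prf}

\section{The diameter estimate}

Theorem~\ref{degenerate} shows that when $D$ is large, nearly all of $\int_X\Det\theta$ comes from the region of large curvature. This alone does not contradict a bound on the energy, because $\Det\theta$ and $|\Rm|^{2n}$ have the same homogeneity. We now show that the concentration persists under the heat flow.

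Fix $\Lambda\geq 1$ with $\E(X)\leq\Lambda$. Since $n\geq 2$, H\"older's inequality gives
\begin{equation}
\label{square}
\int_Xs^2\leq\Lambda.
\end{equation}

\begin{lem}
\label{scale}
There is a constant $C_0\geq 2$, depending only on $n$, with the following property. Suppose that $(C_0\Lambda)^{16}\leq L\leq D$. Put $t=(D/L)^2$ and
$$A_L:=\left\{x\in X\;:\;L^{\frac{1}{16n}}<s_t(x)\leq L^{5n}\right\}.$$
Then
$$\int_{A_L}s_t^n\geq\frac{\kappa^n}{2}.$$
\end{lem}

\begin{prf}
Let $r=D/L$, so that $1\leq r\leq D$ and $t=r^2$. Let $v$ be the field given by Lemma~\ref{field}. Then
$$\int_X(1-|v|^2)\leq CL^{-\frac{1}{2}}\qquad\mbox{and}\qquad\|\nabla v\|_{L^2}\leq r\|\nabla v\|_{L^2}\leq CL^{-\frac{1}{4}}.$$
Since $\theta(v,v)\leq s$, Lemma~\ref{annihilate} and~(\ref{square}) give
$$\int_X\theta(v,v)\leq\left(\int_X\frac{\theta(v,v)}{1+s}\right)^{\frac{1}{2}}\left(\int_Xs(1+s)\right)^{\frac{1}{2}}\leq C\Lambda L^{-\frac{1}{8}}.$$

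We transfer this bound to $\theta_t$. Let $T=v\otimes v$. The spectral theorem for $\nabla^*\nabla$ and the inequality $(1-e^{-z})^2\leq z$ give
$$\|P_tT-T\|_{L^2}\leq r\|\nabla T\|_{L^2}\leq CL^{-\frac{1}{4}}.$$
As $P_t$ is self-adjoint and $|\theta|\leq s$, we obtain
$$\int_X\theta_t(v,v)=\int_X\theta(v,v)+\int_X\langle\theta,P_tT-T\rangle\leq C\Lambda L^{-\frac{1}{8}}.$$

By Lemma~\ref{mass} we have $\theta_t\geq 0$, so we may apply~(\ref{pointwise}) to it. On the set $G$ where $s_t\leq L^{1/(16n)}$ this yields
$$\int_G\Det\theta_t\leq L^{\frac{1}{16}}\int_X\big(\theta_t(v,v)+1-|v|^2\big)\leq C\Lambda L^{-\frac{1}{16}}\leq\frac{C}{C_0}.$$
By Lemma~\ref{kappa} we can choose $C_0$ so that the last term is at most $\kappa^n/2$. Increasing $C_0$ if necessary, we also have $s_t\leq CL^{4n}\leq L^{5n}$ everywhere, by~(\ref{sup}). Then $A_L$ is the complement of $G$, and Lemma~\ref{mass} gives
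$$\int_{A_L}s_t^n\geq\int_{A_L}\Det\theta_t\geq\frac{\kappa^n}{2}.$$
\end{prf}

To add up the contributions of different scales we use Stein's maximal theorem for symmetric diffusion semigroups (Chapter III of~\cite{stein}). For $p>1$ it states that
$$\Big\|\sup_{t>0}|P_tf|\Big\|_{L^p}\leq C_p\|f\|_{L^p},$$
where $C_p$ depends only on $p$.

\begin{thm}
\label{diameter}
Let $X$ be a compact irreducible hyperk\"ahler manifold of real dimension $4n\geq 8$. Then
$$\diam X\leq\exp\exp\big(C\,\E(X)\big)\,(\vol X)^{\frac{1}{4n}},$$
where $C$ depends only on $n$.
\end{thm}

\begin{prf}
We scale to volume one and take $\Lambda=\max(1,\E(X))$, which is at most $C\E(X)$. Define
$$L_0=(C_0\Lambda)^{16},\qquad L_{j+1}=L_j^{100n^2},$$
and let $m$ be the least index with $L_m>D$. For $0\leq j<m$ put $t_j=(D/L_j)^2$, and let $F_j$ be the function which equals $s_{t_j}$ on $A_{L_j}$ and vanishes elsewhere.

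The non-zero values of $F_j$ lie between $L_j^{1/(16n)}$ and $L_j^{5n}$, and
$$L_{j+1}^{\frac{1}{16n}}\geq L_j^{6n}\geq 2L_j^{5n}.$$
So at any point of $X$, each non-zero term of the sequence $F_0,\ldots,F_{m-1}$ is at least twice every earlier term. Summing a geometric series gives
$$\sum_{j<m}F_j^n\leq 2\Big(\sup_{t>0}P_ts\Big)^n.$$
We integrate, using Lemma~\ref{scale} on the left and the maximal theorem with $p=n$ on the right, and find
$$\frac{m\kappa^n}{2}\leq C\int_Xs^n\leq C\Lambda.$$
Thus $m\leq C\Lambda$ by Lemma~\ref{kappa}. Finally
$$\log D<\log L_m=16\,(100n^2)^m\log(C_0\Lambda)\leq e^{C\Lambda}.$$
\end{prf}

\begin{rmk}
The maximal theorem fails for $p=1$, as it must in view of collapsing K3 surfaces. The use of a maximal function to gain control of a non-negative determinant at the critical exponent recalls M\"uller's theorem on Jacobians~\cite{muller}.
\end{rmk}

\section{The absence of bubbles}

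Once collapsing is excluded, the curvature can blow up only through a complete Ricci-flat manifold with Euclidean volume growth and finite energy. It is known that no such manifold has holonomy $\mathrm{Sp}(n)$ for $n\geq 2$ (compare Chapter 8 of Joyce~\cite{joyce}). We include a direct proof of the statement we need, based on the tensor $\theta$.

\begin{lem}
\label{flat}
Let $M$ be a complete connected hyperk\"ahler manifold of real dimension $N=4n\geq 8$. Suppose that $\int_M|\Rm|^{2n}<\infty$, and that for some $c>0$ and $x\in M$ we have $\vol B(x,r)\geq cr^N$ for all $r$. Then $M$ is flat.
\end{lem}

\begin{prf}
By Theorem 1.5 of~\cite{bkn}, a complete Ricci-flat manifold satisfying these two conditions is asymptotically locally Euclidean of order $N-1$. In other words, outside a compact set it has coordinates $y$ in a finite quotient of $\mathbb{R}^N$ in which $g_{ij}-\delta_{ij}=O(|y|^{1-N})$, with the corresponding decay of derivatives. In particular $|\Rm|=O(|y|^{-1-N})$.

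Let $w_0$ be a smooth function equal to $|y|^2/2$ near infinity. Then $\Hess w_0-g=O(|y|^{1-N})$. The Laplacian is an isomorphism $C^{2,\beta}_{-1}\rightarrow C^{0,\beta}_{-3}$ of weighted H\"older spaces (Section 8.3 of~\cite{joyce}). We can therefore correct $w_0$ to a function $w$ with
$$\Delta w=N,\qquad|\nabla w|=O(|y|),\qquad\Hess w-g=O(|y|^{-3}).$$

Since $M$ is Ricci-flat and $\Delta w$ is constant, $\Delta\Hess w$ is a constant multiple of $\mathring{R}(\Hess w)$, where $\mathring{R}(h)_{ij}=R_{ikjl}h_{kl}$. A hyperhermitian tensor has the form $h_{ab}\epsilon_{AB}$ with $h_{ab}$ skew, so $\mathring{R}$ annihilates it by~(\ref{spinor}). As $\mathring{R}$ is self-adjoint, its image is orthogonal to the hyperhermitian tensors.

Hence the hyperhermitian part $h$ of $\Hess w$ satisfies $\Delta h=0$. The function $|h-g|^2$ is subharmonic and tends to zero at infinity, so $h=g$. As $\theta$ is hyperhermitian, we conclude that
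$$\langle\theta,\Hess w\rangle=\tr\theta=s.$$

On any Ricci-flat manifold the second Bianchi identity gives $\nabla_i\theta_{ij}=\frac{1}{4}\nabla_js$. Therefore
$$\nabla_i\Big(\theta_{ij}\nabla_jw-\frac{1}{4}s\nabla_iw\Big)=s-\frac{N}{4}s=(1-n)s.$$
The flux of this vector field through $|y|=r$ is $O(r^{-2-N})$. Letting $r\rightarrow\infty$ gives $(n-1)\int_Ms=0$.
\end{prf}

\section{Compactness and finiteness}

Let $\mathcal{M}_n$ be the set of isomorphism classes of all compact irreducible hyperk\"ahler manifolds $(X,g,I,J,K)$ of real dimension $4n$ and volume one. We give it the topology of $C^{\infty}$ convergence modulo diffeomorphisms. By the {\em deformation class} of $X$ we mean that of the complex manifold $(X,I)$.

\begin{thm}
\label{compact}
Let $n\geq 2$ and $\Lambda>0$. Then
$$\{X\in\mathcal{M}_n\;:\;\E(X)\leq\Lambda\}$$
is compact, and its members belong to finitely many deformation classes. Moreover, $\E$ attains its minimum on every deformation class.
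\end{thm}

\begin{prf}
Let $X_i$ be a sequence in this set. By Theorem~\ref{diameter} the diameters $D_i$ are at most some $D_0$, and by Bishop's inequality they are bounded away from zero. By~(\ref{volume}), every ball in $X_i$ of radius $r\leq D_i$ has volume at least $(r/D_0)^N$.

We claim that the curvatures are uniformly bounded. If not, pass to a subsequence along which $\sup|\Rm|\rightarrow\infty$, and rescale $X_i$ so that $\sup|\Rm|=1$, attained at a point $x_i$. The volume bound is scale-invariant, and together with the curvature bound it bounds the injectivity radius from below. Elliptic regularity for the Einstein equation bounds all derivatives of the curvature. So a subsequence converges smoothly to a complete pointed manifold $(M,x)$, and we may assume that the parallel tensors $I$, $J$, $K$ converge too. The limit is hyperk\"ahler and satisfies
$$\vol B(x,r)\geq(r/D_0)^N\mbox{ for all }r,\qquad\int_M|\Rm|^{2n}\leq\Lambda,\qquad|\Rm|(x)=1.$$
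This contradicts Lemma~\ref{flat}, and the claim follows.

We now apply the same convergence argument without rescaling. A subsequence of the $X_i$ converges smoothly, after diffeomorphisms, to a compact simply connected hyperk\"ahler manifold $X$ with volume one and $\E(X)=\lim\E(X_i)$. Its Todd genus is that of the $X_i$, namely $n+1$. A product of two or more irreducible factors of dimensions $4n_j$ has Todd genus $\prod(n_j+1)>n+1$, so $X$ is irreducible. This proves compactness.

Along this subsequence the complex structures converge smoothly. By Kuranishi's theorem, $(X_i,I_i)$ is a fibre of the Kuranishi family of $(X,I)$ for all large $i$. Hence there cannot be infinitely many deformation classes. Applying the same observation to a minimizing sequence in a single class shows that its limit belongs to that class, which proves the last statement.
\end{prf}

Theorem~\ref{degenerate} controls the diameter but not the curvature, so to obtain finiteness from it we need the following recent result. It was not used above.

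\begin{thm}[\cite{noncollapsed}, Theorem 1.8, Ricci-flat case]
\label{nc}
Compact connected Ricci-flat K\"ahler manifolds of a fixed dimension, with diameter bounded above and volume bounded away from zero, belong to finitely many complex deformation classes.
\end{thm}

\begin{thm}
\label{criteria}
Let $\mathcal{C}$ be a collection of deformation classes of compact irreducible hyperk\"ahler manifolds of real dimension $4n\geq 8$. The following are equivalent:
\begin{enumerate}
\item $\mathcal{C}$ is finite;
\item there is a $\Lambda$ such that each class in $\mathcal{C}$ has a member with $\int_X|\Rm|^{2n}\leq\Lambda$;
\item there is a $\delta>0$ such that each class in $\mathcal{C}$ has a member of volume one on which $\Det\theta\geq\delta$ on a set of volume at least $\delta$.
\end{enumerate}
\end{thm}

\begin{prf}
The first condition clearly implies the second. It implies the third because $\Det\theta$ is continuous, and is positive somewhere by Lemma~\ref{mass}. The second implies the first by Theorem~\ref{compact}, and the third implies the first by Theorems~\ref{degenerate} and~\ref{nc}.
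\end{prf}

\begin{rmk}
Suppose that some dimension contained infinitely many deformation classes, and choose a metric of volume one in each of them. By Lemmas~\ref{mass} and~\ref{kappa}, both $\int|\Rm|^2$ and $\int\Det\theta$ would stay between two positive constants. Nevertheless, by Theorem~\ref{criteria}, $\Det\theta$ would tend to zero in measure and $\int|\Rm|^{2n}$ would tend to infinity, however the metrics were chosen. Whether this can happen with $b_2=3$ is not decided here.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{av} S. Alesker and M. Verbitsky, {\em Plurisubharmonic functions on hypercomplex manifolds and HKT-geometry}, J. Geom. Anal. {\bf 16} (2006), 375--399.

\bibitem{anderson} M. Anderson, {\em Ricci curvature bounds and Einstein metrics on compact manifolds}, J. Amer. Math. Soc. {\bf 2} (1989), 455--490.

\bibitem{ac} M. Anderson and J. Cheeger, {\em Diffeomorphism finiteness for manifolds with Ricci curvature and $L^{n/2}$-norm of curvature bounded}, Geom. Funct. Anal. {\bf 1} (1991), 231--252.

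\bibitem{bkn} S. Bando, A. Kasue, and H. Nakajima, {\em On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. {\bf 97} (1989), 313--349.

\bibitem{efgms} P. Engel, S. Filipazzi, F. Greer, M. Mauri, and R. Svaldi, {\em Boundedness of some fibered K-trivial varieties}, arXiv:2507.00973.

\bibitem{report} P. Engel and L. Marquand, {\em Classification of hyperk\"ahler manifolds}, in Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem{em} P. Engel and M. Mauri, {\em Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem{hs} N. Hitchin and J. Sawon, {\em Curvature and characteristic numbers of hyper-K\"ahler manifolds}, Duke Math. J. {\bf 106} (2001), 599--615.

\bibitem{jiang} C. Jiang, {\em Positivity of Riemann--Roch polynomials and Todd classes of hyperk\"ahler manifolds}, J. Algebraic Geom. {\bf 32} (2023), 239--269.

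\bibitem{joyce} D. Joyce, {\em Compact manifolds with special holonomy}, Oxford University Press, 2000.

\bibitem{ly} P. Li and S.-T. Yau, {\em On the parabolic kernel of the Schr\"odinger operator}, Acta Math. {\bf 156} (1986), 153--201.

\bibitem{muller} S. M\"uller, {\em Higher integrability of determinants and weak convergence in $L^1$}, J. Reine Angew. Math. {\bf 412} (1990), 20--34.

\bibitem{sawon} J. Sawon, {\em On the discriminant locus of a Lagrangian fibration}, Math. Ann. {\bf 341} (2008), 201--221.

\bibitem{stein} E. Stein, {\em Topics in harmonic analysis related to the Littlewood--Paley theory}, Ann. of Math. Studies {\bf 63}, Princeton University Press, 1970.

\bibitem{noncollapsed} {\em Holomorphic functions, limits and deformation finiteness for noncollapsed K\"ahler manifolds}, arXiv:2612.26793.

\end{thebibliography}

\end{document}
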